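\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Attractors of linear amplitude at multimode bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is determined when several resonant modes, losing stability together, can produce an attractor whose amplitude is proportional to the control parameter $\delta$. Above the threshold this is impossible: for any number of modes and any resonances, Landau's law $\delta^{1/2}$ is a lower bound for almost every orbit. In particular, the supercritical oscillations of linear amplitude that were proposed for the nonlocal-local transition in turbulence are unstable. Below the threshold there is a sharp alternative for the harmonics of a given frequency. If all modes have the same growth rate and no detuning, there are no such attractors. In every other case, with enough harmonics and suitable quadratic couplings, any smooth flow on a closed manifold is reproduced with arbitrary accuracy on an attractor of size $|\delta|$. This includes stochastic attractors, and the nonlinearity can be chosen to conserve energy.
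\end{abstract}

\maketitle

\section{Introduction}

At the Landau-Hopf bifurcation the amplitude of the secondary oscillations is proportional to $|\delta|^{1/2}$, where $\delta\sim R-R_c$ (see, for instance, Refs. \cite{ll},\cite{gh}). In connection with the emergence of local interactions in isotropic turbulence, Bershadskii \cite{b} considered {\it multimode} bifurcations, at which several resonant modes become unstable simultaneously. For the eigenvalues $\delta+i\omega_0$ and $\delta+2i\omega_0$ he found, by a formal expansion, oscillations of amplitude proportional to $|\delta|$ on both sides of the threshold. He concluded that the supercritical ones are stable and the subcritical ones unstable, and he suggested that such bifurcations can generate stochastic attractors.

The two-mode resonance has been analyzed in detail in Refs. \cite{kp},\cite{lel},\cite{bhw}. Chaos is known in resonant wave equations when one mode grows and another is damped \cite{vr},\cite{hp}, whereas at a multimode bifurcation all growth rates have the same sign. Chaos can also branch directly from an equilibrium at a symmetric steady-state bifurcation \cite{gw}. Arbitrary hyperbolic dynamics has been realized in parabolic equations and in convection \cite{pol},\cite{vak}, and chaos in the Kolmogorov flow has recently been proved with computer assistance \cite{cad}. As far as we know, none of these works decides whether a regime of linear amplitude born at a multimode bifurcation can be {\it attracting}.

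The present paper answers this question for an arbitrary number of modes. The co-existence of subcritical and supercritical regimes found in Ref. \cite{b} is confirmed, and it extends from cycles to arbitrary dynamics. The conclusion about stability has to be changed. Attractors of linear amplitude occur only on the {\it subcritical} side, and they are possible exactly when the eigenvalues do not cross the imaginary axis in the uniform manner assumed in Ref. \cite{b}. We treat the bifurcation problem only. The phenomenological estimate $R_\lambda\simeq10^2$ of Ref. \cite{b} is not addressed, and the couplings constructed below are not claimed to be those of a particular flow.

\section{Multimode bifurcations}

Let $N$ pairs of eigenvalues of an evolution equation be close to the imaginary axis, with the rest of the spectrum bounded away from it on the left. Under the usual hypotheses of the center manifold theorem \cite{hen}, all small compact invariant sets lie on an attracting manifold of dimension $2N$. We therefore study, in a small ball $|z|\le\rho$ of $\mathbb{C}^N$, the system
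$$
\dot z_j=\gamma_j(\delta)z_j+F_j(z,\bar z,\delta),\qquad j=1,\dots,N, \eqno{(1)}
$$
where $F=O(|z|^2)$ is sufficiently smooth, $\omega_0>0$, and
$$
\gamma_j=ij\omega_0+c_j\delta+O(\delta^2),\qquad c_j=\mu_j+i\Delta_j,\qquad \mu_j>0 . \eqno{(2)}
$$
The state $z=0$ is stable for $\delta<0$ and unstable for $\delta>0$. We call the $c_j$ the crossing speeds, and we call the crossing {\it uniform} if
$$
c_j=\mu+ij\Delta\quad\mbox{for all } j \eqno{(3)}
$$
with real $\mu$ and $\Delta$. Ref. \cite{b} has $c_j=1$. The resonant part of the quadratic terms of $F$ at $\delta=0$ is denoted by
$$
Q_j(z)=\sum_{k+l=j}p_{kl}z_kz_l+\sum_{k-l=j}q_{kl}z_k\bar z_l . \eqno{(4)}
$$

By a {\it linear attractor} we mean a family of compact invariant sets $A_\delta\not\ni0$, defined for all small $\delta$ of one sign, with two properties. First, $|z|\le C_1|\delta|$ on $A_\delta$. Second, every orbit starting within the distance $C_2|\delta|$ of $A_\delta$ tends to $A_\delta$. The constants $C_1,C_2>0$ are independent of $\delta$. We shall prove the following three statements.

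\medskip\noindent
{\bf (A)} {\it There is $C>0$ such that, for small $\delta>0$, Lebesgue almost every orbit that remains in the ball $|z|\le\rho$ satisfies}
$$
\liminf_{T\to\infty}\frac1T\int_0^T|z|^2dt\ \ge\ C\delta . \eqno{(5)}
$$
{\it Hence there are no supercritical linear attractors. The same holds for arbitrary nonzero frequencies, with any multiplicities.}

\medskip\noindent
{\bf (B)} {\it For a uniform crossing there are no subcritical linear attractors either.}

\medskip\noindent
{\bf (C)} {\it Let $c_1,c_2,\dots$ be any sequence with $0<\inf\mu_j\le\sup\mu_j<\infty$ that is not of the form (3). Let $X$ be a smooth vector field on a closed manifold $\mathcal M$, and let $\varepsilon>0$. Then there exist $N$, $Q$ and $\kappa>0$ such that every system (1) with the speeds $c_1,\dots,c_N$ and the resonant part $Q$ has a subcritical linear attractor $C^1$-diffeomorphic to $\mathcal M\times S^1$. The motion on it is given by}
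$$
\dot x=\kappa|\delta|\,X_\delta(x,\theta),\qquad \dot\theta=\omega_0+O(\delta),\qquad \|X_\delta-X\|_{C^1}<\varepsilon . \eqno{(6)}
$$

\medskip
For example, (C) applies to the spectrum $\delta+ij\omega_0$ after an arbitrarily small change of any one of the speeds.

Let us derive the amplitude equations. A change of variables $w=z+O(|z|^2)$ removes the nonresonant quadratic terms at $\delta=0$ \cite{gh}, and gives
$$
\dot w_j=(ij\omega_0+c_j\delta)w_j+Q_j(w)+O(\delta^2|w|+|\delta||w|^2+|w|^3).
$$
Put $w_j=|\delta|e^{ij\omega t}a_j$ with $\omega=\omega_0$, and let $\tau=|\delta|t$ and $\beta={\rm sign}\,\delta$. With a prime denoting $d/d\tau$, we obtain
$$
a_j'=\beta c_ja_j+Q_j(a). \eqno{(7)}
$$
The omitted remainder vanishes at $a=0$ and is $O(\delta)$ on bounded sets, together with its first derivatives in $a$, uniformly in time.

Eq. (7) commutes with the rotations $R_\alpha:a_j\mapsto e^{ij\alpha}a_j$. We are also free to take $\omega=\omega_0-\Omega\delta$ with any real $\Omega$. This {\it change of frame} replaces $c_j$ by $c_j+ij\Omega$ and does not affect the validity of (3).

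If $a(\tau)$ solves (7) for one sign of $\beta$, then $-a(-\tau)$ solves it for the other. Thus every subcritical invariant set of (7) has a supercritical twin, with the stable and unstable directions interchanged. This is the general reason for the co-existence noticed in Ref. \cite{b}.

\section{Phase volume}

The component $Q_j$ does not contain $a_j$ (it may contain $\bar a_j$). Hence $Q$ has zero divergence, and Eq. (7) expands phase volume when $\beta=1$. A similar trace argument is used for steady transcritical branches in Ref. \cite{ig}. To obtain (A) we apply this idea to the full system.

Write (1) in the real form $\dot z=f(z)=\hat Lz+O(|z|^2)$. We use only that $\hat L^{-1}$ is bounded uniformly in $\delta$ and that
$$
\sigma={\rm tr}\,\hat L=2\delta\sum_j\mu_j+O(\delta^2)>0 .
$$
By Taylor's formula ${\rm div}f=\sigma+\ell(z)+O(|z|^2)$, where $\ell$ is linear. The function $\psi(z)=\ell(\hat L^{-1}z)$ satisfies $\dot\psi=\ell(z)+O(|z|^2)$. Therefore, in the ball,
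$$
{\rm div}f\ \ge\ \sigma+\dot\psi-C_0|z|^2 , \eqno{(8)}
$$
with $C_0>0$ independent of $\delta$.

Fix $q<\sigma/C_0$. Let $E_n$ be the set of initial points whose orbits stay in the ball for $0\le t\le n$ and satisfy $\int_0^n|z|^2dt\le qn$. The time-$n$ map is injective and sends $E_n$ into the ball, whose volume we denote by $V_0$. Liouville's formula and (8) give
$$
{\rm vol}\,E_n\ \le\ V_0\exp\left[2\max|\psi|-(\sigma-C_0q)n\right]. \eqno{(9)}
$$
These volumes have a finite sum. By the Borel-Cantelli lemma, almost every point belongs to only finitely many $E_n$. Letting $q$ increase to $\sigma/C_0$ along a sequence, we obtain (5). A linear attractor would attract an open set of orbits whose mean square is $O(\delta^2)$, in contradiction with (5). Thus (A) is proved.

The exponent in (5) cannot be improved for any $N$. Indeed, for $F_j=-|z_j|^2z_j$ the attracting torus has $|z|^2=\sigma/2$.

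\section{Friction}

For a uniform crossing and $\delta<0$, a change of frame turns (7) into $a'=-\mu a+Q(a)$. The linear term is now a uniform friction. It can be removed by a substitution of the kind applied in Ref. \cite{b} to the spectral equation:
$$
a(\tau)=e^{-\mu\tau}b(\tau_*),\qquad \tau_*=\frac{1-e^{-\mu\tau}}{\mu},\qquad \frac{db}{d\tau_*}=Q(b). \eqno{(10)}
$$
Suppose that the orbit of $a_0$ exists for all $\tau\ge0$, so that $b$ exists on $[0,1/\mu)$. For $0<\eta<1$ the function $\eta b(\eta\tau_*)$ also solves the last equation in (10), and it is bounded on the closed interval $[0,1/\mu]$. Hence the orbit of $\eta a_0$ tends to zero.

This property passes to the full system in the following form. {\it Fix $C_1$ and $0<\eta<1$. For small $\delta<0$, if the forward orbit of $z_0$ stays in $|z|\le C_1|\delta|$, then the orbit of $\eta z_0$ tends to zero.}

Otherwise there would be counterexamples $z_n$ with $\delta_n\to0$ and $z_n/|\delta_n|\to a_0$. By continuous dependence, the orbit of $a_0$ under (7) is bounded by $C_1$. The orbit of $\eta a_0$ therefore enters any ball $|a|<\rho_1$ in finite time. So does the rescaled orbit of $\eta z_n$, for large $n$. For small $\rho_1$ and $\delta$ the full equation gives $(|a|^2)'\le-\mu|a|^2$ in this ball, which is a contradiction.

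Now take $z_0\in A_\delta$ and $(1-\eta)C_1<C_2$. The orbit of $\eta z_0$ would have to tend both to $A_\delta$ and to zero. Thus (B) is proved.

\section{Stability}

From now on $\beta=-1$. Let us begin with two modes and arbitrary speeds. The cycles $a_j=A_je^{ij\Omega\tau}$ are the mixed modes of Ref. \cite{kp}. We compute their spectrum because it is needed below. On a nonzero cycle both $A_1$ and $A_2$ are nonzero. A change of frame and a rescaling of $a_j$ by $A_j$ bring the equations to the form
$$
a_1'=c_1(\bar a_1a_2-a_1),\qquad a_2'=c_2(a_1^2-a_2), \eqno{(11)}
$$
with the equilibrium $a_1=a_2=1$.

Put $a_j=1+u_j$, $\xi=\Re u_1$ and $\zeta=u_2-2i\Im u_1$. This eliminates the neutral direction of rotation, and the linearized equations become
$$
\xi'=\Re(c_1\zeta),\qquad \zeta'=c_2(2\xi-\zeta)-2i\Im(c_1\zeta).
$$
Their characteristic polynomial is
$$
\chi(s)=s^3+2(\mu_1+\mu_2)s^2+(|c_2|^2+4\Delta_1\Delta_2)s-2\mu_1|c_2|^2-4\mu_2|c_1|^2 . \eqno{(12)}
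$$
Since $\chi(0)<0$, there is a root $\lambda>0$. The other two roots have a positive product and a negative sum, so both lie in the left half-plane. Thus a two-mode cycle has exactly one unstable direction below the threshold, and exactly two above it.

In the case of Ref. \cite{b} we have $c_j=1+ij\Omega$ and $\chi=(s-1)(s^2+5s+6+12\Omega^2)$. To leading order the nontrivial Floquet exponents are
$$
-\delta,\qquad \frac{\delta}{2}\left(5\pm\sqrt{1-48\Omega^2}\right). \eqno{(13)}
$$
The first of them corresponds to Eq. (43) of Ref. \cite{b}. The other two are absent there, and they make the supercritical cycle unstable.

Three modes already allow a stable cycle. Take real speeds with $\mu_3<\mu_1<\mu_2+\mu_3$, real $p$ and $q$, and
$$
\begin{aligned}
a_1'&=\mu_1[(1-p)\bar a_1a_2+p\bar a_2a_3-a_1],\\
a_2'&=\mu_2[(1-q)a_1^2+q\bar a_1a_3-a_2],\\
a_3'&=\mu_3[a_1a_2-a_3].
\end{aligned} \eqno{(14)}
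$$
At $a=(1,1,1)$ the real and imaginary perturbations separate. Their characteristic polynomials are $s^3+e_1s^2+e_2s+e_3$ and $s(s^2+e_4s+e_5)$, where
$$
\begin{aligned}
e_1&=p\mu_1+\mu_2+\mu_3, & e_2&=\mu_2[(p-2)\mu_1+\mu_3+q(\mu_1-\mu_3)],\\
e_3&=-2(1+p)\mu_1\mu_2\mu_3, & e_4&=(2-p)\mu_1+\mu_2+\mu_3,
\end{aligned}
$$
$$
e_5=3p\mu_1\mu_2+2(1-p)\mu_1\mu_3+\mu_2\mu_3+q\mu_2[3(1-2p)\mu_1-\mu_3].
$$
Fix $p$ with $-(\mu_2+\mu_3)/\mu_1<p<-1$. Then $e_1,e_3,e_4$ are positive and independent of $q$, while $e_2,e_5\to+\infty$ as $q\to+\infty$. The Routh-Hurwitz conditions therefore hold for large $q$. Thus three is the least number of modes for which (7) has a linearly stable cycle of the form $A_je^{ij\Omega\tau}$.

\section{Feedback}

We now construct a stable cycle for {\it every} sequence of speeds allowed in (C). Additional modes will detect the unstable direction of (11) and act back on it. The idea of assigning the eigenvalues by feedback is taken from control theory \cite{won}. The new point is that quadratic resonant terms can detect this direction whenever the crossing is not uniform.

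We first fix the frame. It follows from (12) that
$$
\chi(\mu_2)=(\mu_2-\mu_1)\left[4\mu_2(\mu_1+\mu_2)+2\Delta_2^2\right]-\mu_2(\Delta_2-2\Delta_1)^2 . \eqno{(15)}
$$
A change of frame shifts $\Delta_2$ arbitrarily and preserves $\Delta_2-2\Delta_1$. Hence we can choose the frame so that
$$
\lambda=\mu_2\quad\mbox{only if}\quad \mu_1=\mu_2\ \mbox{ and }\ \Delta_2=2\Delta_1 . \eqno{(16)}
$$

Let us continue (11) by the chain of harmonics
$$
a_k'=c_k(a_1a_{k-1}-a_k),\qquad k\ge3 . \eqno{(17)}
$$
Its linearization at $a_k=1$ is block triangular, and each new mode adds the stable eigenvalues $-c_k,-\bar c_k$. The eigenvector $v$ belonging to $\lambda$ extends along the chain according to
$$
\lambda v_k=c_k(v_1+v_{k-1}-v_k),\qquad k\ge2 . \eqno{(18)}
$$
We claim that for some $K\ge3$
$$
g=v_1+v_K-v_2-v_{K-1}\ne0 . \eqno{(19)}
$$
If not, $v$ is an arithmetic progression, $v_k=v_0+kv_*$, and (18) reads $\lambda v_k=c_kv_0$ for $k\ge2$. Here $v_0\ne0$, since otherwise $v=0$. Consequently $c_k=\lambda+k\lambda v_*/v_0$ for $k\ge2$. The real parts are bounded, so $c_k=\lambda+ik\Delta$ for $k\ge2$, with real $\Delta$. In particular $\lambda=\mu_2$, and (16) gives $c_1=\lambda+i\Delta$. The crossing is then uniform, contrary to our assumption. This proves (19).

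Fix such a $K$ and put $P=K+2$. We {\it reserve} the indices
$$
n_r=rP-1,\qquad r=1,\dots,J .
$$
Write $\nu_r=\mu_{n_r}$, and take $J$ so large that $\nu_1+\dots+\nu_J>\lambda$. More indices, all greater than $2n_J$, will be reserved in the next section. No two reserved indices will be consecutive, and $N\ge2n_J$.

The modes with unreserved indices will be called {\it carriers}. They obey (11) and (17), except that $a_1a_{k-1}$ is replaced by $a_2a_{k-2}$ when $k-1$ is reserved. The indices $k$, $n_r\pm k$ (for $1\le k\le K$), $P$ and $2n_r$ belong to carriers. Indeed, they lie between $1$ and $2n_J$, and none is congruent to $-1$ modulo $P$.

For the reserved modes we set
$$
a_{n_r}'=-c_{n_r}a_{n_r}+i\Delta_{n_r}a_{2n_r}\bar a_{n_r}+S_r, \eqno{(20)}
$$
$$
S_1=(a_1a_K-a_2a_{K-1})/g,\qquad S_r=a_Pa_{n_{r-1}}\quad(r\ge2).
$$
To the equation for each $a_k$ with $k\le K$ we add the feedback
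$$
\frac{v_k}{2}\sum_{r=1}^J\alpha_r\left(a_{n_r}\bar a_{n_r-k}+a_{n_r+k}\bar a_{n_r}\right), \eqno{(21)}
$$
with real $\alpha_r$. All these nonlinear terms have the form (4). The point where the carriers equal $1$ and all $a_{n_r}$ vanish is an equilibrium.

Let us linearize at this point. The carriers with $k>K$ enter (20) and (21) only multiplied by some $a_{n_r}$ or $\bar a_{n_r}$. They therefore do not act back, and they contribute only the eigenvalues $-c_k,-\bar c_k$. Let $u\in\mathbb C^K$ be the perturbation of the first $K$ modes, let $\hat A$ be the real-linear operator that governs it in the absence of feedback, and put $b_r=a_{n_r}$. Then
$$
u'=\hat Au+v\sum_r\alpha_r\Re b_r,\qquad b_r'=-\nu_rb_r+2\Delta_{n_r}\Im b_r+b_{r-1}, \eqno{(22)}
$$
where $b_0$ stands for $(u_1+u_K-u_2-u_{K-1})/g$.

The subspace on which $u=\xi v$, with $\xi$ and all $b_r$ real, is invariant, because $b_0=\xi$ there. On the quotient by this subspace the system is triangular in the variables $u$ (modulo $\mathbb Rv$), $\Im b_1,\dots,\Im b_J$. Its eigenvalues are the $-\nu_r$ and those of $\hat A$ other than $\lambda$. They are all stable, except for one simple zero. On the subspace itself the characteristic polynomial is
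$$
(s-\lambda)\prod_{r=1}^J(s+\nu_r)-\sum_{r=1}^J\alpha_r\prod_{l>r}(s+\nu_l). \eqno{(23)}
$$
The products in the sum are monic, of degrees $J-1,\dots,0$. All coefficients of (23) except the first two can therefore be prescribed. We choose the $\alpha_r$ so that (23) equals $(s+s_0)^{J+1}$, where
$$
s_0=\frac{\nu_1+\dots+\nu_J-\lambda}{J+1}>0 .
$$

Thus the carriers and the modes $n_r$ form a closed subsystem with an exponentially attracting circle of equilibria. On this circle $a_k=e^{ik\theta}$ for every carrier.

\section{Stochastic attractors}

We shall use two standard theorems. A compact invariant manifold is called normally attracting if the linearized dynamics contracts the normal directions exponentially, and more strongly than any tangent direction.

(i) A normally attracting closed $C^1$ manifold of a flow or a diffeomorphism persists under $C^1$-small perturbations. The new manifold is $C^1$-close to the old one, is normally attracting, and uniformly attracts a fixed neighborhood \cite{f1},\cite{hps}.

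(ii) Let a smooth vector field have a compact manifold of equilibria, possibly with boundary, whose transverse eigenvalues have negative real parts. After a small smooth perturbation $\kappa G$ there is a nearby locally invariant slow manifold, which attracts at a rate of order one. The field on it is $\kappa G_\parallel+O(\kappa^2)$ in $C^1$, where $G_\parallel$ is the projection of $G$ on the tangent space along the stable subspace \cite{f2}.

Embed $\mathcal M$ in $\mathbb R^d$, and let $\pi$ be the nearest-point projection of a tubular neighborhood onto $\mathcal M$. For large $\Lambda$ the manifold $\mathcal M$ is normally attracting for the field $X(\pi x)-\Lambda(x-\pi x)$. We approximate this field in $C^1$ near $\mathcal M$ by a polynomial field $Y$. By (i), we can arrange that $Y$, and every field sufficiently $C^1$-close to it, has a normally attracting manifold near $\mathcal M$. In the coordinate $\pi x$ the field on that manifold differs from $X$ by less than $\varepsilon/2$ in $C^1$.

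The monomials of $Y$ will be produced by chains of slaved modes. This is the device of fast intermediate products, which goes back to Korzukhin in chemical kinetics \cite{kor} (cf. Ref. \cite{vak}). Here it has to be made compatible with distinct frequencies and with the prescribed damping.

To represent the coordinates $x_1,\dots,x_d$ we reserve the indices
$$
l_h=2n_J+2d+2h,\qquad h=1,\dots,d .
$$
Put $B=(\deg Y+3)l_d$. Number the monomial terms of all components of $Y$ by $m=1,\dots,m_0$, and take $N=(m_0+1)B$. If the $m$th term is $y_mx_{h_1}\cdots x_{h_q}$, define
$$
f_{m,0}=mB,\qquad f_{m,p}=f_{m,p-1}+l_{h_p}\quad(p=1,\dots,q),\qquad f_m=f_{m,q}.
$$
We reserve the $f_{m,p}$ with $p\ge1$, and call these the product modes. They lie between $mB+l_1$ and $(m+1)B-3l_d$. Hence all reserved indices are distinct, no two are consecutive, and $2l_h$, $mB$ and $f_m+l_h$ belong to carriers.

The remaining equations are
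$$
a_{f_{m,p}}'=c_{f_{m,p}}\left(a_{f_{m,p-1}}a_{l_{h_p}}-a_{f_{m,p}}\right), \eqno{(24)}
$$
$$
a_{l_h}'=c_{l_h}\left(a_{2l_h}\bar a_{l_h}-a_{l_h}\right)+\kappa\sum_m y_m\,a_{f_m+l_h}\bar a_{f_m}, \eqno{(25)}
$$
where the sum runs over the terms of the component $Y_h$. This completes the definition of $Q$. The new modes do not act on the subsystem of the previous section.

Let us factor out the rotations by passing to the variables $a_je^{-ij\theta}$, with $\theta=\arg a_1$, and put $x_h=\Re(a_{l_h}e^{-il_h\theta})$. For $\kappa=0$ there is an equilibrium $E(x)$ for each $x\in\mathbb R^d$. At $E(x)$ the carriers equal $1$, $a_{n_r}=0$, $a_{l_h}=x_h$ and $a_{f_{m,p}}=x_{h_1}\cdots x_{h_p}$.

The linearization at $E(x)$ is block triangular. The block of the previous section is stable. Each mode $l_h$ gives the block $u\mapsto c_{l_h}(\bar u-u)$, with the eigenvalues $0$ and $-2\mu_{l_h}$. The product modes give stable eigenvalues. There are thus exactly $d$ zero eigenvalues, and (ii) applies over a large ball of $\mathbb R^d$.

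At $E(x)$ the perturbation $G$ has the components $Y_h(x)$ in the modes $l_h$, and no others. It differs from the tangent vector $DE(x)Y(x)$ only in the product modes. For $\kappa=0$ these modes span an invariant stable subspace of the linearization. Therefore $G_\parallel=DE(x)Y(x)$, and on the slow manifold
$$
x'=\kappa\left[Y(x)+O(\kappa)\right]. \eqno{(26)}
$$

Fix a small $\kappa>0$. Then (26) has a normally attracting manifold near $\mathcal M$. It is normally attracting in the whole factor space, since the rates within the slow manifold are $O(\kappa)$ and those transverse to it are of order one. Restoring $\theta$, we obtain a rotation-invariant manifold $W_0$ of (7).

The projection of $W_0$ on the subsystem of the previous section is a compact invariant set close to the attracting circle, so it lies in that circle. Hence $|a_1|=1$ and $\theta'=0$ on $W_0$. In the coordinates $\Pi(a)=(\pi x,\theta)$ the field on $W_0$ is the product $(\kappa X_0,0)$, with $\|X_0-X\|_{C^1}<\varepsilon/2$. In particular $W_0$ is normally attracting.

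It remains to restore the terms omitted in (7). Let $\Phi$ be the time-one map of (7). In the variable $w/|\delta|$ the map of the full system over the time $1/|\delta|$ is
$$
R_\alpha\circ\Phi_\delta,\qquad \alpha=\omega/|\delta|,\qquad \Phi_\delta=\Phi+O(\delta)\ \mbox{ in } C^1 \mbox{ near } W_0. \eqno{(27)}
$$
The rotations are isometries that commute with $\Phi$ and preserve $W_0$. Hence $W_0$ is normally attracting for every map $R_\alpha\circ\Phi$. These maps form a compact family, so (i) applies uniformly in $\alpha$.

For small $\delta<0$ the map (27) therefore has an invariant manifold $W_\delta$, which tends to $W_0$ in $C^1$ and uniformly attracts a fixed neighborhood $U$ of $W_0$. For $0\le t\le1/|\delta|$ the image of $W_\delta$ under the flow lies in $U$ and is invariant under (27), so it is contained in $W_\delta$. Hence $W_\delta$ is invariant under the flow. In the variable $z$ it is a linear attractor.

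Finally, we compute the field on $W_\delta$ in the coordinates $\Pi(w/|\delta|)$ and the time $\tau$. The fast rotation contributes exactly $(0,\omega/|\delta|)$, because $x$ is invariant under rotations. The rest of the field tends in $C^1$ to $(\kappa X_0,0)$. This gives (6), with $\dot\theta=\omega+o(\delta)$ in $C^1$. Thus (C) is proved.

By (i), the conclusion survives small changes of $Q$ and of the speeds. Applied in reversed time to $-W_0$, the same argument gives a co-existing supercritical repeller of linear amplitude.

To obtain stochastic attractors, let $X$ generate an Anosov flow, for instance the geodesic flow on a closed surface of negative curvature. For some $T$, the product of its time-$T$ map with any rotation of $S^1$ has a strictly invariant field of uniformly expanding cones. This property is $C^1$-open. For small $\varepsilon$ and $\delta$ it is therefore shared by the map of (6) over the time $T/(\kappa|\delta|)$. Consequently {\it every} orbit on the attractor has a positive Lyapunov exponent, bounded below by a constant times $|\delta|$, while the state $z=0$ is still stable.

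These bifurcations are compatible with a quadratic nonlinearity that conserves energy, as in the non-normal models of transition (see, for instance, Ref. \cite{gg}). Regard $\hat L={\rm diag}\{\gamma_j\}$ and $Q$ as maps of $\mathbb R^{2N}$, and consider
$$
\dot u=\hat Lu+(\hat L+\hat I)y-\tfrac12DQ(u)^{T}y,\qquad \dot y=-y+Q(u). \eqno{(28)}
$$
Since $DQ(u)u=2Q(u)$, the nonlinear terms conserve $|u|^2+|y|^2$. The variable $z=u+y$ obeys
$$
\dot z=\hat Lz+Q(u)-\tfrac12DQ(u)^{T}y ,
$$
and $y=O(|z|^2)$ on the center manifold. Hence (28) reduces to a system (1) with the resonant part $Q$. Thus all the attractors of statement (C), including the stochastic ones, occur in systems with an energy-conserving quadratic nonlinearity.

\end{document}
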